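# A short proof of the Bergeron–Li theorem on towers of algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergeron and Li gave five axioms on a tower of algebras under which its Grothendieck groups $G_0$ and $K_0$ are dual graded Hopf algebras. We give a short, self-contained proof by pairing modules with *right* projective modules through the tensor product. Both duality identities then reduce to cancelling a tensor factor, and associativity follows by transposition. The fourth axiom is not needed for this duality. It says exactly that the change of sides $[A_ne]\mapsto[eA_n]$ respects restriction. The argument also gives the converse of the theorem, and its version for maps that do not preserve units.

## 1. Introduction

### The theorem

Let $F$ be an algebraically closed field. Modules are finite-dimensional, and are left modules unless stated otherwise. Let $A=\bigoplus_{n\ge0}A_n$ be a graded associative unital $F$-algebra with product $\rho$. Whenever $m,n\geq 0$ are fixed, write
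$$B=A_m\otimes A_n,\qquad C=A_{m+n}.$$
Restriction $\operatorname{Res}$ pulls an action back along $\rho\colon B\to C$, and induction is $\operatorname{Ind}N=C\otimes_BN$. The axioms of [BL, §3.1], imposed for all $m,n$, are as follows.

**(1)** Each $A_n$ is a finite-dimensional unital algebra under a product of its own, and $A_0=F$.

**(2)** The map $\rho\colon B\to C$ is a unit-preserving algebra homomorphism.

**(3)** $C$ is projective as a left $B$-module and as a right $B$-module.

**(4)** For every primitive idempotent $g\in C$ and every finite list of idempotents $h_i=e_i\otimes f_i\in B$,
$$Cg\cong\bigoplus_i Bh_i\ \text{ as left $B$-modules}\iff gC\cong\bigoplus_i h_iB\ \text{ as right $B$-modules}.$$

**(5)** For $0<k<m+n$, an $A_m$-module $M$ and an $A_n$-module $N$,
$$\big[\operatorname{Res}_{A_k\otimes A_{m+n-k}}\operatorname{Ind}(M\otimes N)\big]=\sum_{t+s=k}\big[\widetilde{\operatorname{Ind}}\,(\operatorname{Res}_{A_t\otimes A_{m-t}}M\otimes\operatorname{Res}_{A_s\otimes A_{n-s}}N)\big].$$
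Here $\widetilde{\operatorname{Ind}}$ is induction along $a\otimes b\otimes c\otimes d\mapsto\rho(a\otimes c)\otimes\rho(b\otimes d)$.

For a finite-dimensional algebra $D$, we use three Grothendieck groups:

- $G(D)$, of all left modules;
- $K(D)$, of projective left modules;
- $R(D)$, of projective right modules.

Axiom (5) *for $G$* is the equality in $G(A_k\otimes A_{m+n-k})$ for all $M,N$. Axiom (5) *for $K$* is the equality in $K(A_k\otimes A_{m+n-k})$ for all projective $M,N$.

Put $G=\bigoplus_nG(A_n)$, and define $K$ and $R$ likewise. Each of the three carries the operations
$$[M][N]=[\operatorname{Ind}(M\otimes N)],\qquad \Delta[M]=\sum_{i+j=m}[\operatorname{Res}_{A_i\otimes A_j}M],$$
where $\operatorname{Ind}Q=Q\otimes_BC$ for right modules. The unit $\iota$ and counit $\varepsilon$ are the inclusion of, and projection onto, the degree-zero part $\mathbb Z[F]=\mathbb Z$. There are two pairings,
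$$\langle P,M\rangle=\dim\operatorname{Hom}_D(P,M)\ \text{ on }K(D)\times G(D),$$
$$(Q,M)=\dim (Q\otimes_DM)\ \text{ on }R(D)\times G(D).$$
We extend them to $K\times G$ and $R\times G$ by making different degrees orthogonal.

Call two of these groups *dual* if their pairing is perfect in each degree and the product and unit of each are the transposes of the coproduct and counit of the other.

**Theorem 1** (Bergeron–Li [BL, Theorems 3.5 and 3.6]). *Assume (1)–(4). Then $G$ and $K$ are graded algebras and coalgebras, dual under $\langle\,,\rangle$. If (5) holds for either of them, then it holds for both, and they are dual connected graded Hopf algebras.*

### Previous work

The only proof of Theorem 1 that I know of is the original one, in [BL, §§3.2–3.5]. Bergeron, Lam and Li [BLL] quote the theorem without reproving it.

Savage and Yacobi [SY, §3] refer to [BL] for the Hopf structure. They observe that its assumptions that $F=\mathbb C$ and that $\rho\colon B\to C$ is injective are unnecessary, so we have omitted these. They also prove a criterion for duality under different hypotheses: a functorial Mackey formula, and induction being right adjoint to restriction up to automorphisms. Rosso and Savage [RS] extend that framework to graded superalgebras and to maps that do not preserve units.

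Tensor-product pairings are familiar in categorification, for algebras equipped with an anti-involution. See Huerfano–Khovanov [HK] and Khovanov–Lauda [KL, §§2.5, 3.1]. I take from [KL] the idea of using such a pairing to make induction and restriction adjoint. A general tower has no anti-involution, so we keep the right modules as a separate group $R$.

### What is new

We deduce Theorem 1 from the following statement, in which the duality does not need (4).

**Theorem 2.** *Assume only (1)–(3).*

*(a) $G$ and $R$ are graded algebras and coalgebras, dual under $(\,,)$.*

*(b) For $G$, and also for $K$, axiom (5) is equivalent to*
$$\Delta(xy)=\Delta(x)\Delta(y)\quad\text{for all }x,y.\tag{M}$$
*Identity (M) holds in $G$ if and only if it holds in $R$. In that case $G$ and $R$ are dual connected graded Hopf algebras.*

*(c) The rule $\tau[A_ne]=[eA_n]$, for idempotents $e\in A_n$, defines an isomorphism of graded groups $\tau\colon K\to R$. It preserves the product, unit, counit and pairing with $G$. It preserves the coproduct if and only if (4) holds.*

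**Theorem 2 implies Theorem 1.** Under (4), part (c) identifies $K$ with $R$, together with all the structure. Now apply (a) and (b). ∎

The table shows what replaces the four separate module computations in the original proof.

| Statement | Proof in [BL] | Proof here |
|---|---|---|
| The product of projectives is dual to the coproduct of $G$ | Hom–tensor adjunction | Cancel $C$ in a tensor product |
| The coproduct of projectives is dual to the product of $G$ | Compute two Hom spaces through idempotent decompositions, and compare them using (4) | The same cancellation |
| Coassociativity | Iterated Hom modules, adjunction and bimodule isomorphisms | The two restrictions are the same module |
| Associativity | Comparison of iterated induced modules | Transpose coassociativity |

The cost is part (c), which is a direct rereading of axiom (4). In return it shows that the axioms are also necessary (§4). No result of [BL] is used.

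## 2. Preliminaries

This section contains the textbook facts that give the statements their meaning. The only inputs are Wedderburn's theorem, lifting of idempotents and Nakayama's lemma.

**Bases.** Let $D$ be a finite-dimensional algebra with radical $J$ and simple modules $V_i$, so that $D/J=\prod_i\operatorname{End}_F(V_i)$. Lift a rank-one idempotent of the $i$-th factor to an idempotent $e_i\in D$. Then $e_i$ is primitive, $De_i/Je_i\cong V_i$, and $\dim e_iV_j=\delta_{ij}$.

By Nakayama's lemma, a projective module $P$ is determined by $P/JP$. Hence it is a direct sum of copies of the $De_i$. Likewise a projective right module is a direct sum of copies of the $e_iD$.

Both pairings are well defined, since $\operatorname{Hom}_D(P,-)$ and $Q\otimes_D-$ are exact for projective $P,Q$, and short exact sequences of projectives split. For every idempotent $e$,
$$\langle De,M\rangle=\dim eM=(eD,M).\tag{E}$$
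So each of the spanning families $[De_i]$ and $[e_iD]$ has the identity pairing matrix with the spanning family $[V_j]$. All three families are therefore bases, both pairings are perfect, and a projective module is determined by its class.

By perfectness there is a unique isomorphism $\tau\colon K(D)\to R(D)$ with $(\tau p,x)=\langle p,x\rangle$. By (E), it satisfies $\tau[De]=[eD]$ for every idempotent $e$.

**Tensor products.** For a second algebra $D'$, the ideal $J\otimes D'+D\otimes J'$ is nilpotent, with quotient $\prod_{i,j}\operatorname{End}_F(V_i\otimes V_j')$. So for $D\otimes D'$ we may take the simple modules $V_i\otimes V'_j$ and the idempotents $e_i\otimes e'_j$. Thus the outer tensor product identifies
$$H(D)\otimes H(D')=H(D\otimes D')\qquad(H=G,K,R),$$
basis with basis, and hence compatibly with both pairings and with $\tau$.

**The operations are well defined.** Restriction is exact, and induction is exact by (3). The module $\operatorname{Ind}B=C$ is free, and $\operatorname{Res}C$ is projective by (3). Both functors are additive, so both preserve projectives. These remarks apply equally to right modules. They also apply to $\rho\otimes\mathrm{id}$, $\mathrm{id}\otimes\rho$ and $\rho\otimes\rho$, because an outer tensor product of projectives is projective. For these maps, induction and restriction act factor by factor on outer tensor products.

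## 3. Proof of Theorem 2

**(a)** Let $Q$ and $Q'$ be projective right modules over $C$ and $B$ respectively. Let $M$ and $N$ be left modules over $C$ and $B$ respectively. Cancelling $C$ gives
$$Q\otimes_C(C\otimes_BN)\cong Q\otimes_BN,\qquad (Q'\otimes_BC)\otimes_CM\cong Q'\otimes_BM.\tag{$*$}$$
Taking dimensions,
$$(Q,\operatorname{Ind}N)=(\operatorname{Res}Q,N),\qquad(\operatorname{Ind}Q',M)=(Q',\operatorname{Res}M).$$
So the product of each of $G$ and $R$ is the transpose of the coproduct of the other. The same holds for units and counits, since $(F,F)=1$ in degree zero.

Both coproducts are coassociative. Indeed, the two ways of restricting a module from $A_{l+m+n}$ to $A_l\otimes A_m\otimes A_n$ pull it back along the same map $\rho(\rho\otimes\mathrm{id})=\rho(\mathrm{id}\otimes\rho)$.

Both coproducts are also counital. By (2), the unit of $(A,\rho)$ is $1\in A_0$, so $\rho$ is the canonical identification on $A_0\otimes A_n$ and on $A_n\otimes A_0$.

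By transposition, both products are associative and unital.

**(b)** The left side of (5) is the component of $\Delta([M][N])$ in bidegree $(k,m+n-k)$. The right side is the same component of $\Delta[M]\,\Delta[N]$, because
$$\widetilde{\operatorname{Ind}}(M_1\otimes M_2\otimes N_1\otimes N_2)\cong\operatorname{Ind}(M_1\otimes N_1)\otimes\operatorname{Ind}(M_2\otimes N_2)$$
and the classes of outer tensor products span. For $k=0$ both components are $1\otimes[M][N]$, and for $k=m+n$ both are $[M][N]\otimes1$. Hence (5) is equivalent to (M), for $G$ and for $K$.

Write $\pi$ for the product and $\sigma$ for the exchange of the two middle tensor factors. Then (M) reads
$$\Delta\pi=(\pi\otimes\pi)\,\sigma\,(\Delta\otimes\Delta).$$
By (a), the transpose of this identity for $G$ is the same identity for $R$.

When it holds, $G$ and $R$ are connected graded bialgebras, since $\Delta1=1\otimes1$ and the projection $\varepsilon$ is multiplicative. They have the usual antipode $\sum_{j\ge0}(\iota\varepsilon-\mathrm{id})^{*j}$, a geometric series for convolution [T]. The sum is finite in each degree, because its $j$-th term vanishes in degrees below $j$. The formula also shows that the two antipodes are transposes of each other.

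**(c)** By §2, $\tau$ is a graded isomorphism preserving the pairing with $G$. It preserves the unit and counit because $\tau[F]=[F]$. It preserves the product because, for an idempotent $h\in B$,
$$\operatorname{Ind}(Bh)\cong C\rho(h),\qquad \operatorname{Ind}(hB)\cong\rho(h)C.$$

The classes $[Cg]$ with $g$ primitive span $K(C)$. So $\tau$ preserves the coproduct if and only if, for all $m,n$ and all such $g$,
$$\tau[\operatorname{Res}Cg]=[\operatorname{Res}gC].\tag{4$'$}$$
By §2, the projective module $\operatorname{Res}Cg$ has a decomposition $\bigoplus_iBh_i$ with each $h_i$ of the form $e\otimes f$. If (4) holds, both sides of (4′) therefore equal $\sum_i[h_iB]$.

Conversely, (4′) shows that, for any list of idempotents $h_i$,
$$[\operatorname{Res}Cg]=\sum_i[Bh_i]\iff[\operatorname{Res}gC]=\sum_i[h_iB].$$
Projective modules are determined by their classes, so this is (4). ∎

## 4. Two complements

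**Corollary 3** (converse of Theorem 1). *Assume (1)–(3). Then $G$ and $K$ are dual Hopf algebras under $\langle\,,\rangle$ if and only if (4) and (5) hold.*

*Proof.* Sufficiency is Theorem 1. Conversely, suppose that $G$ and $K$ are dual Hopf algebras. Then (5) holds by Theorem 2(b). The coproducts of $K$ and $R$ are both transposes of the product of $G$, and $\tau$ matches the two perfect pairings. So $\tau$ preserves the coproduct, and (4) holds by Theorem 2(c). ∎

Bergeron and Li also state, with a sketch of proof, a version in which $\rho$ need not preserve units [BL, Theorem 3.7]. In that setting put $u=\rho(1_B)$, and define
$$\operatorname{Res}M=uM,\qquad\operatorname{Ind}N=Cu\otimes_BN,$$
$$\operatorname{Res}Q=Qu,\qquad\operatorname{Ind}Q'=Q'\otimes_BuC.$$
Then $\operatorname{Ind}(Bh)\cong C\rho(h)$, as in their definition. Read the axioms with these functors. Thus (3) concerns the left $B$-module $uC$ and the right $B$-module $Cu$, and (4) concerns $uCg$ and $gCu$.

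**Corollary 4.** *With these conventions, Theorems 1 and 2 and Corollary 3 hold without the requirement in (2) that $\rho$ preserve units.*

*Proof.* The functors are still exact. They preserve projectives because $\operatorname{Ind}B=Cu$ and $\operatorname{Res}C=uC$ are projective, and likewise on the right. The cancellation $(*)$ becomes
$$Q\otimes_CCu\otimes_BN\cong Qu\otimes_BN,\qquad Q'\otimes_BuC\otimes_CM\cong Q'\otimes_BuM.$$

The two iterated restrictions of $M$ are both $vM$ with the same action, where $v=\rho(\rho\otimes\mathrm{id})(1\otimes1\otimes1)$. The same holds on the right.

The unit of $(A,\rho)$ is still $1\in A_0$. Indeed, if it is $c\in A_0=F$, then $c\,\rho(1\otimes1)=1$. So $\rho(1\otimes1)$ is a nonzero idempotent of $F$, which forces $c=1$.

The remaining arguments are unchanged. ∎
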